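\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mF}{\mathcal{F}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Rational elimination of variables in reaction networks]{Rational elimination of variables in chemical reaction networks with mass action kinetics}
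\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an arbitrary set of species in a mass action network and ask whether their steady state concentrations are positive rational functions of the rate constants, the other concentrations and the initial amounts. Sufficient conditions are known when the equations are linear in the chosen concentrations. We give a necessary and sufficient condition, with no assumption of linearity and none on the conservation laws. It involves one sign test and one integer determinant for each flag of a linear space attached to the network. When it holds, the positive solution is unique for all parameter values and is a quotient of polynomials with non-negative coefficients. For linear equations we give a criterion in terms of the species graph, which also covers solutions with zero entries and can be checked in polynomial time.
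\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide which sets of species can be eliminated from the steady state equations of a chemical reaction network (CRN) with mass action kinetics. Feliu and Wiuf proved that a \emph{non-interacting} set can be eliminated if certain spanning trees exist. Each eliminated concentration is then zero or \emph{S-positive}, that is, a quotient of polynomials with non-negative coefficients, and the steady states are described by a smaller system in the remaining \emph{core} variables \cite[Theorem 9.1]{FW}. We replace their hypothesis by a condition that is necessary and sufficient and applies to every set of species.

An example shows what such a condition has to detect. Consider the reactions
\begin{gather*}
r_1\colon 0\to S_1+S_2+S_3+S_4,\qquad r_2\colon S_1\to 0,\qquad r_3\colon S_2\to 0,\\
r_4\colon S_3\to S_2+2S_4,\qquad r_5\colon S_4\to S_1+2S_3,\\
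r_6\colon S_1+S_3\to S_1,\qquad r_7\colon S_2+S_4\to S_2.
\end{gather*}
With rate constants $k_i$ and concentrations $c_i$, the steady state equations are
\begin{align*}
0&=k_1-k_2c_1+k_5c_4, & 0&=k_1-k_4c_3+2k_5c_4-k_6c_1c_3,\\
0&=k_1-k_3c_2+k_4c_3, & 0&=k_1+2k_4c_3-k_5c_4-k_7c_2c_4.
\end{align*}
The two equations on the left are linear in $c_1,c_2$ and give
$$c_1=(k_1+k_5c_4)/k_2,\qquad c_2=(k_1+k_4c_3)/k_3.$$
Thus $\{S_1,S_2\}$ can be eliminated. The two on the right are linear in $c_3,c_4$, but their solution has the sign of $(k_4+k_6c_1)(k_5+k_7c_2)-4k_4k_5$, which can be negative. Thus $\{S_3,S_4\}$ cannot be eliminated.

Let us now take all four equations together. They are not linear in any three of the variables. Nevertheless, with $\alpha=k_1k_6/(k_2k_4)$ and $\beta=k_1k_7/(k_3k_5)$, there is a positive solution given by
\begin{equation}\label{intro}
c_3=\frac{k_1}{k_4}\cdot\frac{3+\beta}{2\alpha+\beta+\alpha\beta},\qquad
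c_4=\frac{k_1}{k_5}\cdot\frac{3+\alpha}{\alpha+2\beta+\alpha\beta}
\end{equation}
and the expressions for $c_1,c_2$ above. So linearity is neither necessary nor sufficient for elimination, and a set can be eliminable when one of its subsets is not. Which property of the reactions decides the matter? Is the absence of minus signs in \eqref{intro} an accident? Could there be further positive solutions for special rate constants?

We answer these questions for an arbitrary set of species in an arbitrary CRN. To the set we attach a linear space and a matrix of exponents. The linear space has finitely many \emph{flags}. Each flag is either \emph{positive} or not, and each has an integer determinant. The set can be eliminated if and only if all flags that are not positive have determinant $0$ and some flag has determinant $\pm1$. In that case the positive solution is S-positive, and it is unique for all parameter values (Theorem~\ref{main}). In particular, a rational solution that is merely positive for generic positive parameters automatically has these two properties.

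If the equations are linear in the eliminated variables, the answer can be read from the strongly connected components of the species graph, in polynomial time (Theorem~\ref{linear}). We do not know a polynomial time test for general sets, where the number of flags can be exponential.

Linear elimination goes back to Thomson and Gunawardena \cite{TG}, and \cite{FW} extended it to general networks. The closest later work is that of S\'aez, Wiuf and Feliu \cite{SWF}, which builds on \cite{SFW}. They allow the eliminated species to interact in products, so that the equations are still linear, and prove non-negativity under hypotheses on the conservation laws and on the graph. These conditions are sufficient ones. The sufficiency part of Theorem~\ref{linear} largely overlaps with them, and our contribution in the linear case is the exact characterization.

Our method uses ideas from tropical geometry. Flags index the cones of the Bergman fan and its positive part \cite{AKW}. Tropical intersections give the generic number of complex steady states \cite{HR,FHHRST} and lower bounds on the number of positive ones for suitable parameters \cite{RT,FHHRST}. The necessity of our condition is close in spirit to those results. The main work here is the converse, which has to produce a statement for all parameters and a formula without subtraction. Related classifications are known for generic sparse systems with one solution \cite{EG} and for likelihood equations with one solution \cite{Huh}.

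The paper is organized as follows. After the notation, we define the elimination system and rewrite it in terms of a linear space. We then study flags and express the Jacobian of the system as a sum over them. Next we prove the elimination criterion and give its graphical form for linear equations. Finally, we reduce the steady state equations to the core variables.

\section{Notation}

We write $\R_+$ for the positive reals, $[n]=\{1,\dots,n\}$, and $e_F$ for the indicator vector of $F\subseteq[n]$. The entrywise product of vectors is $a\circ b$. If $M$ is an integer matrix with columns $M_i$, then $u^M$ is the vector of monomials $u^{M_i}$. A property holds for \emph{generic} positive parameters if it holds at all positive points outside the zero set of some non-zero polynomial.

\medskip
{\bf S-positivity.} As in \cite{FW}, a non-zero polynomial with non-negative coefficients is S-positive, and so is a quotient of two such polynomials. P\'olya's theorem \cite{Polya} states that a real form that is positive on the standard simplex becomes S-positive after multiplication by a high power of the sum of the variables. The following consequence is essentially due to Handelman \cite{Handelman}. We include a proof.

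\begin{lemma}\label{polya}
Let $p=\sum_{j=1}^N p_j\kappa^{\alpha_j}$ be a real polynomial, $N\geq1$. If $p\geq\varepsilon\sum_j\kappa^{\alpha_j}$ on $\R^n_+$ for some $\varepsilon>0$, then $p$ is a quotient of two S-positive polynomials.
\end{lemma}
\begin{proof}
Let $Y\subseteq\C^N$ be the closure of the set of points $(\lambda\kappa^{\alpha_j})_j$ with $(\lambda,\kappa)\in(\C^*)^{n+1}$. The set is constructible, so its Euclidean and Zariski closures agree. Hence $Y$ is the zero set of finitely many real forms $q_l$, which we may take of a common degree $e\geq 1$. Taking absolute values shows that each non-negative $y\in Y$ is a limit of points with $\lambda,\kappa$ positive. For such $y$ we get $\sum p_jy_j\geq\varepsilon\sum y_j$. By compactness, the form
$$\Big(\sum_j p_jy_j\Big)\Big(\sum_j y_j\Big)^{2e-1}+\Lambda\sum_l q_l^2$$
is positive on the simplex for large $\Lambda$. Apply P\'olya's theorem and substitute $y_j=\kappa^{\alpha_j}$. The $q_l$ vanish, so $p$ times a power of $\sum_j\kappa^{\alpha_j}$ is S-positive.
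\end{proof}

{\bf Cones.} Let $P$ be a pointed polyhedral cone of dimension $d$. A \emph{chain} is a sequence of faces $P=P_0\supset\dots\supset P_d=\{0\}$ with $\dim P_j=d-j$. Two chains are \emph{adjacent} if they differ in exactly one face. Fix a vector $g(P')$ in the relative interior of each non-zero face $P'$. We use three standard facts (see e.g.\ \cite{Ziegler}):
\begin{enumerate}[(C1)]
\item Given a chain and $1\le j\le d-1$, exactly one other chain differs from it only in $P_j$.
\item Any two chains are joined by a sequence of adjacent chains.
\item The cones generated by $g(P_0),\dots,g(P_{d-1})$, one for each chain, cover $P$.
\end{enumerate}

\medskip
{\bf Valuations.} Give variables $t_1,\dots,t_n$ real weights that are linearly independent over $\Q$. Then distinct monomials have distinct weights, and the least weight of a monomial in a polynomial defines a valuation $\nu$ on $\R(t)$.

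Let $\K$ be the field of Hahn series $\sum a_\gamma\tau^\gamma$, with complex coefficients and well-ordered sets of real exponents, and let $\val$ denote the least exponent. The field $\K$ is algebraically closed \cite{MacLane}. The subfield $\K_\R$ of series with real coefficients is real closed, and its positive elements are those with positive leading coefficient. By Tarski's transfer principle \cite{BCR}, a first-order statement with real constants that is true in $\R$ is true in $\K_\R$.

\section{Chemical reaction networks}

A CRN consists of species $\mS=\{S_1,\dots,S_s\}$ and a finite set $\mR$ of reactions $r\colon y_r\to y_r'$ with $y_r,y_r'\in\N_0^s$. Given rate constants $k_r>0$, the mass action equations are
$$\dot c=\sum_{r\in\mR}k_rc^{y_r}(y_r'-y_r).$$
Let $\Gamma$ be the span of the vectors $y_r'-y_r$. Each $\omega\in\Gamma^\perp$ gives a conservation law, and the \emph{stoichiometric class} of $c^0\in\R_+^s$ is the non-negative part of $c^0+\Gamma$. We call the network of the introduction the \emph{main example}.

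\medskip
{\bf The elimination system.} Let $\mU\subseteq\mS$ be any non-empty subset, say $\mU=\{S_1,\dots,S_m\}$. Write $c=(u,x)$, where $u\in\R^m$ and $x$ is the vector of core variables. A bar denotes projection onto the first $m$ coordinates. Let $\mR_\mU$ be the set of reactions with $\bar y_r'\neq\bar y_r$, and let $\Gamma_\mU$ be the projection of $\Gamma$. Then $k_rc^{y_r}=v_ru^{\bar y_r}$, where $v_r=v_r(x)$ is $k_r$ times a monomial in $x$. Put $w=\bar c^{\,0}$. The steady state equations of the species in $\mU$, together with the conservation laws supported in $\mU$, form the \emph{elimination system}
\begin{equation}\label{elim}
\sum_{r\in\mR_\mU}v_ru^{\bar y_r}(\bar y_r'-\bar y_r)=0,\qquad u-w\in\Gamma_\mU.
\end{equation}
This is the system solved in \cite{FW,SWF}. For fixed positive $x$, the vector $v$ is a rescaling of the vector of rate constants. We therefore regard $v,w$ as free positive parameters.

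\begin{definition}\label{def:elim}
The set $\mU$ is \emph{eliminable} if there is $\varphi\in\R(v,w)^m$ that solves \eqref{elim} identically and is positive for generic positive $(v,w)$.
\end{definition}

The definition is deliberately weak. It asks for neither uniqueness nor S-positivity. Solutions with zero entries are treated in Corollary~\ref{support}.

\medskip
{\bf The associated linear space.} Let $Y$ be the matrix with columns $\bar y_r$, $r\in\mR_\mU$. Put $n=|\mR_\mU|+2m$, $M_\mU=(Y\,|\,I_m\,|\,0)\in\Z^{m\times n}$, and
$$L_\mU=\Big\{(a,b,b')\in\R^{\mR_\mU}\times\R^m\times\R^m\ \Big|\ \sum_ra_r(\bar y_r'-\bar y_r)=0,\ b-b'\in\Gamma_\mU\Big\}.$$
Then $\dim L_\mU=(|\mR_\mU|-\dim\Gamma_\mU)+(m+\dim\Gamma_\mU)=n-m$. Direct substitution gives the following lemma.

\begin{lemma}\label{rescale}
Let $\kappa=(v,\lambda,w)\in\R_+^n$. Then $\kappa\circ u^{M_\mU}\in L_\mU$ if and only if $\lambda\circ u$ solves \eqref{elim} for the parameters $(v\circ\lambda^{-Y},w)$.
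\end{lemma}

Thus a solution $\varphi$ of \eqref{elim} gives the solution $\lambda^{-1}\circ\varphi(v\circ\lambda^{-Y},w)$ of the new system, and we return to \eqref{elim} by setting $\lambda=(1,\dots,1)$. We are led to systems
\begin{equation}\label{vertical}
\kappa\circ u^M\in L,\qquad L\subseteq\R^n,\quad M\in\Z^{m\times n},
\end{equation}
with $L$ a linear subspace and one free parameter $\kappa_i$ for each coordinate. Such systems are called vertically parametrized \cite{HR,FHP}. The pair $(L,M)$ is \emph{square} if $m+\dim L=n$.

\emph{Remark. } If $\Gamma_\mU=\R^m$, then \eqref{elim} is already of the form \eqref{vertical}, with $M=Y$ and $L$ the space of vectors $a$ above. This smaller square pair can be used in place of $(L_\mU,M_\mU)$.

\section{Flags}

Fix a square pair $(L,M)$ and put $d=\dim L$. Let $\ell_i$ be the $i$-th coordinate function restricted to $L$. The \emph{closure} $\cl(I)$ of $I\subseteq[n]$ is the set of $i$ such that $\ell_i$ lies in the span of $\{\ell_j\mid j\in I\}$. A \emph{flat} is a set equal to its closure, and its \emph{rank} is the dimension of that span.

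A \emph{flag} $\mF$ is a sequence of flats $\emptyset=F_0\subset F_1\subset\dots\subset F_d=[n]$, where $F_j$ has rank $j$. Flags exist exactly when no $\ell_i$ is zero. The \emph{blocks} of $\mF$ are the sets $B_j=F_j\setminus F_{j-1}$. Let $L_j\subseteq L$ be the subspace where the coordinates in $F_j$ vanish, and choose $g_j\in L_{j-1}\setminus L_j$. Then $g_1,\dots,g_d$ is a basis of $L$. The vector $g_j$ vanishes on $F_{j-1}$. Its restriction to $B_j$ has no zero entry and is unique up to a scalar.

\begin{definition}\label{def:flag}
\begin{enumerate}[(i)]
\item The flag $\mF$ is \emph{positive} if, for each $j$, the entries of $g_j$ in $B_j$ all have the same sign.
\item $D(\mF)$ is the determinant of the $n\times n$ matrix formed by the rows of $M$, followed by $e_{B_1},\dots,e_{B_d}$.
\item The pair $(L,M)$ satisfies the \emph{flag condition} if $D(\mF)=0$ for every flag that is not positive, and $|D(\mF)|=1$ for at least one flag.
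\end{enumerate}
\end{definition}

For instance, the reactions $0\to S_1$, $S_1\to2S_1$, $S_1\to0$ give $L=\{f_3=f_1+f_2\}$ and $M=(0,1,1)$. The flag with $F_1=\{3\}$ has $g_2=(1,-1,0)$ and $D=1$, so the flag condition fails. The steady state is $k_1/(k_3-k_2)$.

In the main example we use the smaller pair. The space $L\subset\R^7$ has dimension $3$ and is given by
$$f_2=f_1+f_5,\quad f_3=f_1+f_4,\quad f_6=f_1-f_4+2f_5,\quad f_7=f_1+2f_4-f_5.$$
The flats of rank one are the singletons. Those of rank two fall into three groups:
\begin{gather*}
\{4,5\},\ \{5,6\},\ \{1,6\},\ \{1,7\},\ \{4,7\};\qquad \{2,4\},\ \{3,5\},\ \{4,6\},\ \{5,7\};\\
\{1,2,5\},\ \{1,3,4\},\ \{2,3,6,7\}.
\end{gather*}
The positive flags are those with $F_2$ in the first group. Put
$$b_1=(1,1),\quad b_6=-b_2=-b_4=(1,0),\quad b_7=-b_3=-b_5=(0,1),$$
and $b_F=\sum_{i\in F}b_i$. The kernel of the map $\Z^7\to\Z^2$, $e_i\mapsto b_i$, is generated by the rows of $M$ and $e_{[7]}$. Hence $D(\mF)=\pm\det(b_{F_1},b_{F_2})$. This is $\pm1$ for the first group. It is zero for the second group, where the two vectors are parallel, and for the third, where $b_{F_2}=0$. So the flag condition holds.

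\medskip
{\bf Positive flags.} Let $P$ be the cone of non-negative vectors in $L$.

\begin{lemma}\label{faces}
There is a positive flag if and only if $L$ contains a positive vector. In that case, positive flags correspond bijectively to chains of $P$, with $F_j$ the set of coordinates vanishing on $P_j$.
\end{lemma}
\begin{proof}
Let $\mF$ be positive and take each $g_j$ positive on $B_j$. By successively adding large multiples of $g_{j+1},\dots,g_d$, we can make $g_j$ positive outside $F_{j-1}$. Thus $g_1$ is positive, and $P\cap L_{j-1}$ is a face that spans $L_{j-1}$ and has zero set $F_{j-1}$.

Conversely, let $L$ contain a positive vector and take a chain. The span of $P_j$ is cut out in $L$ by the coordinates in $F_j$, so $F_j$ is a flat of rank $j$. The vector $g(P_{j-1})$ is positive outside $F_{j-1}$ and can serve as $g_j$.
\end{proof}

For a positive flag we always take $g_j=g(P_{j-1})$. Fix a $d\times n$ matrix $G$ whose rows are a basis of $L$, and identify $\ell_i$ with the $i$-th column of $G$. Define
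$$\sigma_F=\sum_{i\in F}\ell_i,\qquad \Delta(\mF)=\det(\sigma_{F_1},\dots,\sigma_{F_d}).$$

\begin{lemma}\label{sign}
Under the flag condition, $|D(\mF)|=1$ for every positive flag. Further, the numbers $D(\mF)\Delta(\mF)$, for $\mF$ positive, are non-zero and have the same sign.
\end{lemma}
\begin{proof}
Let $\mF,\mF'$ be positive flags that differ only in the $j$-th flat. By (C2), it suffices to show that $D(\mF')=-D(\mF)$, and that $\Delta(\mF),\Delta(\mF')$ are non-zero with opposite signs. (For $d=1$ there is one flag and $\Delta\ne0$.)

Consider all flags $\mF''$ that agree with $\mF$ except possibly in the $j$-th flat. Each $i\in F_{j+1}\setminus F_{j-1}$ lies in exactly one of the flats $F_j''$, namely $\cl(F_{j-1}\cup\{i\})$. Hence the blocks $B_j''$ partition $B_j\cup B_{j+1}$. In the matrix defining $D(\mF'')$ we may replace the row $e_{B''_{j+1}}$ by $e_{B_j\cup B_{j+1}}$. Summing over $\mF''$ gives a determinant with two equal rows, so $\sum D(\mF'')=0$. By (C1), only $\mF$ and $\mF'$ are positive, and the other terms vanish. Thus $D(\mF')=-D(\mF)$.

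Next, evaluate the forms $\sigma_{F_1},\dots,\sigma_{F_d}$, and likewise those of $\mF'$, on the basis $g_1,\dots,g_{j-1},g(P_j'),g(P_j),g_{j+2},\dots,g_d$. Both matrices are block triangular. They share their diagonal blocks of size one, which are positive. The remaining diagonal blocks have sign patterns
$$\begin{pmatrix}+&0\\+&+\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&+\\+&+\end{pmatrix}.$$
So the determinants are non-zero with opposite signs.
\end{proof}

{\bf The Jacobian.} Let $X$ be the set of pairs $(f,u)\in(L\otimes\C)\times\C^m$ with no zero entry, and let $X_+$ be its positive part. If non-empty, $X$ is smooth and irreducible of dimension $n$. As in \cite{FHP}, the solutions of \eqref{vertical} with no zero entry correspond to the fibre over $\kappa$ of the map
$$\Psi\colon X\to(\C^*)^n,\qquad\Psi(f,u)=f\circ u^{-M}.$$
With respect to $\log\kappa$, $\log u$ and the chosen basis of $L$, the Jacobian determinant of $\Psi$ is $\pm J(f)$, where
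$$J(f)=\det\begin{pmatrix}M\\ G\diag(f)^{-1}\end{pmatrix}.$$
The next formula is in the spirit of the flag expansion of residues in \cite{SV}.

\begin{lemma}\label{jacobian}
For every positive $f\in L$,
\begin{equation}\label{J}
J(f)=\sum_{\mF}\frac{D(\mF)\Delta(\mF)}{\sigma_{F_1}(f)\cdots\sigma_{F_d}(f)}.
\end{equation}
\end{lemma}
\begin{proof}
Put $p_i=\ell_i/\ell_i(f)$, and $q_F=\sigma_F/\sigma_F(f)$ for non-empty flats $F$. All these forms take the value $1$ at $f$. Let $p_{i_1},\dots,p_{i_j}$ be linearly independent. We claim that
\begin{equation}\label{wedge}
p_{i_1}\wedge\dots\wedge p_{i_j}=\sum_{\pi}\sgn(\pi)\,q_{\cl(i_{\pi(1)})}\wedge q_{\cl(i_{\pi(1)},i_{\pi(2)})}\wedge\dots\wedge q_{\cl(i_1,\dots,i_j)},
\end{equation}
where $\pi$ runs over the permutations of $[j]$. Indeed, $q=q_{\cl(i_1,\dots,i_j)}$ can be written as $\sum_la_lp_{i_l}$, and evaluation at $f$ gives $\sum_la_l=1$. Therefore
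$$\sum_{l=1}^j(-1)^{j-l}\,p_{i_1}\wedge\dots\wedge\widehat{p_{i_l}}\wedge\dots\wedge p_{i_j}\wedge q=p_{i_1}\wedge\dots\wedge p_{i_j},$$
and \eqref{wedge} follows by induction on $j$.

For a $d$-subset $I\subseteq[n]$, let $\epsilon_I(\mF)$ be the minor with columns $I$ of the matrix with rows $e_{B_1},\dots,e_{B_d}$. Laplace expansion along the last $d$ rows gives
$$J(f)=\sum_I\mu_I\det(p_i\mid i\in I),\qquad D(\mF)=\sum_I\mu_I\,\epsilon_I(\mF),$$
with the same signed minors $\mu_I$ of $M$. The minor $\epsilon_I(\mF)$ is non-zero exactly when $I$ meets each block once. Equivalently, the $\ell_i$, $i\in I$, are independent and $\mF$ consists of the closures of the initial segments of an ordering of $I$. In that case $\epsilon_I(\mF)$ is the sign of the ordering. Hence
$$\det(p_i\mid i\in I)=\sum_\mF\epsilon_I(\mF)\det(q_{F_1},\dots,q_{F_d}).$$
This is \eqref{wedge} if $I$ is independent, and both sides vanish otherwise. Multiply by $\mu_I$ and sum over $I$.
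\end{proof}

\emph{Remark. } Under the flag condition, only positive flags contribute to \eqref{J}, and they correspond to a barycentric subdivision of the cone dual to $P$. Thus $\pm J$ is the canonical function of $P$ in the sense of \cite{ABL}. This viewpoint motivates the arguments below, but they do not depend on it.

\medskip
{\bf Coordinates attached to a flag.} Given any flag, write $f=\sum_j(\xi_j-\xi_{j-1})g_j$ with $\xi_0=0$. Put $z_j=\xi_j/\xi_{j+1}$ for $j<d$, and $t=(z,\xi_d,u)$. Then $\R(X)=\R(t)$. For $i\in B_j$ we have
$$f_i=\xi_jh_i(z),\qquad h_i(z)=\sum_{l\le j}\frac{\xi_l-\xi_{l-1}}{\xi_j}\,(g_l)_i.$$
Each $h_i$ is a polynomial in $z$, and $h_i(0)=(g_j)_i\neq0$. The change from $(\xi,u)$ to $t$ is an invertible monomial map. Hence
\begin{equation}\label{chart}
\Psi=t^E\circ h(z),\qquad E\in\Z^{n\times n},\quad\det E=\pm D(\mF).
\end{equation}

Suppose that $\mF$ is positive, and let $Q=[0,1]^{d-1}$. For $z\in Q$, the number $h_i(z)$ is a convex combination of positive numbers, so $h_i>0$ on $Q$. Let $T_\mF\subseteq X_+$ be the set of points with $t\in\R_+^n$ and $z\in Q$. By (C3), each positive $f\in L$ has $0\le\xi_1\le\dots\le\xi_d$ for some positive flag, and $\xi_1>0$ because $f$ is positive on $B_1$. Therefore \emph{the sets $T_\mF$ cover $X_+$}.

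\section{Elimination of variables}

We keep the square pair $(L,M)$. We first show that the flag condition is necessary. We then derive from it uniqueness, rationality and S-positivity, in this order.

\begin{proposition}\label{necessary}
If \eqref{vertical} has a solution $\varphi\in\R(\kappa)^m$ that is positive for generic positive $\kappa$, then the flag condition holds.
\end{proposition}
\begin{proof}
The rational map $\rho(\kappa)=(\kappa\circ\varphi^M,\varphi)$ satisfies $\Psi\circ\rho=\mathrm{id}$. As $X$ is irreducible of dimension $n$, the map $\rho$ is dominant, and hence it is a birational inverse of $\Psi$. In particular $X_+\neq\emptyset$ and $J$ is not identically zero. By Lemma~\ref{jacobian}, some flag has $D(\mF)\neq0$. We show that every such flag is positive and has $|D(\mF)|=1$.

Use the coordinates \eqref{chart}, so that $\R(\kappa)=\R(t)$. Give the $t_j$ positive weights that are independent over $\Q$. Then $\nu(h_i)=0$, so $\nu(\kappa_i)=\sum_jE_{ji}\nu(t_j)$. These $n$ numbers are independent over $\Q$ because $\det E\neq0$. Hence they generate the value group of $\R(\kappa)$. This group contains each $\nu(t_j)$, so $E$ is invertible over $\Z$ and $|D(\mF)|=1$.

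Since $E$ is invertible modulo $2$, we can choose signs for the $t_j$ such that $t^E$ has the same signs as $h(0)$. Then $\Psi$ is positive on the open set of real $t$ with these signs and $z$ small. At a generic point of this set, $(f,u)=\rho(\Psi(f,u))$ is positive. As $f_i=\xi_jh_i(z)$, the number $(g_j)_i=h_i(0)$ has the sign of $\xi_j$ for every $i\in B_j$. So $\mF$ is positive.
\end{proof}

{\bf Uniqueness and rationality.} For the next three propositions we assume the flag condition.

\begin{proposition}\label{unique}
The map $\Psi\colon X_+\to\R_+^n$ is a diffeomorphism. In particular, \eqref{vertical} has exactly one positive solution for every $\kappa\in\R_+^n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{sign}, the non-zero terms of \eqref{J} have the same sign, and there is at least one. So $\Psi$ is a local diffeomorphism on $X_+$. On $T_\mF$ we have $\log\Psi=E^{T}\log t+\log h(z)$, where $E$ is invertible and $\log h$ is bounded on $Q$. Thus the preimage of a compact set meets each of the finitely many $T_\mF$ in a compact set, and $\Psi$ is proper. A proper local diffeomorphism is a covering map. As $X_+$ is connected and $\R^n_+$ is simply connected, it is bijective.
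\end{proof}

\begin{proposition}\label{rational}
The map $\Psi$ is birational. Hence the positive solution is given by some $\varphi\in\R(\kappa)^m$ for generic positive $\kappa$.
\end{proposition}
\begin{proof}
Since $J$ is not identically zero, $\R(X)$ is a finite extension of $\R(\kappa)$, of degree $\delta$ say. Choose $\omega\in\R^n$ with entries independent over $\Q$, and put $\kappa^*_i=\tau^{\omega_i}\in\K_\R$. These elements are algebraically independent over $\R$. The embedding $\kappa\mapsto\kappa^*$ of $\R(\kappa)$ in $\K$ has $\delta$ extensions to $\R(X)$. They give $\delta$ distinct points $(f,u)$ of $X$ over $\K$ with $\Psi(f,u)=\kappa^*$. We show that each such point has all its entries in $\K_\R$ and positive. Proposition~\ref{unique} and Tarski's principle then give $\delta=1$.

For each real $\theta$, the set $\{i\mid\val f_i\geq\theta\}$ is a flat, because the relations among the $\ell_i$ have real coefficients. Extend this chain of flats to a flag $\mF$. Then $\val f_i=\theta_j$ for $i\in B_j$, with $\theta_1\geq\dots\geq\theta_d$, and
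$$\omega=\sum_j\theta_je_{B_j}-M^T\val u.$$
The vector $\omega$ does not lie in the real span of $n-1$ integer vectors. Therefore $D(\mF)\neq0$ and the $\theta_j$ are distinct. By the flag condition and Lemma~\ref{sign}, $\mF$ is positive and $|D(\mF)|=1$.

Use the coordinates of $\mF$. Induction on $j$ gives $\val(\xi_j-\xi_{j-1})=\theta_j$. So $\val\xi_j=\theta_j$ and $\val z_j>0$. Hence $h_i(z)$ has valuation zero and leading coefficient $h_i(0)>0$. By \eqref{chart},
\begin{equation}\label{fixed}
t=\big(\kappa^*\circ h(z)^{-1}\big)^{E^{-1}},
\end{equation}
so each $t_j$ has a positive real leading coefficient. Let $t'$ be obtained from $t$ by conjugating all coefficients. It also satisfies \eqref{fixed}. If $t'\neq t$, put $\eta=\min_j\val(t_j'/t_j-1)$, so that $0<\eta<\infty$. Then $\val(z_j'-z_j)>\eta$ for all $j$, and hence $\val(h_i(z')/h_i(z)-1)>\eta$ for all $i$. Now \eqref{fixed} gives $\val(t_j'/t_j-1)>\eta$ for all $j$, a contradiction. So the entries of $t$ are positive elements of $\K_\R$, and the same follows for $f$ and $u$.
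\end{proof}

{\bf S-positivity.} A positive rational function need not be S-positive, as $(\kappa_1-1)^2+\kappa_2$ shows. To apply Lemma~\ref{polya}, we compare the numerators and denominators of $\varphi$ with $J$.

\begin{proposition}\label{spositive}
The entries of $\varphi$ are S-positive, and $\varphi(\kappa)$ is the positive solution for every $\kappa\in\R_+^n$.
\end{proposition}
\begin{proof}
Write an entry of $\varphi$ in lowest terms, and let $p$ be its numerator or its denominator.

\emph{Step 1: $p\circ\Psi$ has no zero on $X$ where $J\neq0$.} At such a point $\Psi$ has a holomorphic local inverse, which agrees with the rational inverse on a dense set. So the chosen entry of $\varphi$ and its reciprocal are both bounded near the image point $\kappa^0$. Suppose $p(\kappa^0)=0$. By coprimality, there are complex zeros of $p$ arbitrarily close to $\kappa^0$ at which the other polynomial does not vanish. This contradicts boundedness.

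\emph{Step 2: the form of $J$ in the coordinates of a positive flag $\mF$.} For a non-empty flat $F$, let $j(F)$ be the least $j$ with $F\subseteq F_j$. Then $j(F)$ is at least the rank of $F$. Since $f_i=\xi_jh_i(z)$ for $i\in B_j$, the function $\sigma_F(f)$ is $\xi_{j(F)}$ times a polynomial in $z$ that is positive on $Q$. So for any flag $\mF'$,
$$\frac{\xi_1\cdots\xi_d}{\sigma_{F'_1}(f)\cdots\sigma_{F'_d}(f)}$$
is a monomial in $z$ with non-negative exponents, divided by a polynomial that is positive on $Q$. The monomial is $1$ when $\mF'=\mF$. Lemmas~\ref{sign} and~\ref{jacobian} now give
$$\xi_1\cdots\xi_d\,J=\pm H_1(z)/H_2(z),$$
with polynomials $H_1,H_2$ that are positive on $Q$.

\emph{Step 3: the form of $p\circ\Psi$.} Put $H=H_1H_2h_1\cdots h_n$. By \eqref{chart}, $p\circ\Psi$ is a Laurent polynomial in $t$. By Steps 1 and 2, it has no zero $t\in(\C^*)^n$ with $H(z)\neq0$. By the Nullstellensatz it divides a power of $H$ in $\C[t^{\pm1}]$. Unique factorization gives
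$$p\circ\Psi=t^\gamma H_0(z),$$
where $\gamma\in\Z^n$ and $H_0$ divides a power of $H$ in $\C[z]$. In particular, $H_0$ has no zero on $Q$, and $H_0(0)\neq0$.

\emph{Step 4: a lower bound for $|p|$.} Let $\mathcal A$ be the set of exponents occurring in $p$. By \eqref{chart}, $\kappa^\alpha=t^{E\alpha}h^\alpha$, and the vectors $E\alpha$, $\alpha\in\mathcal A$, are distinct. Give the $t_j$ weights that are independent over $\Q$, positive on $z$, and arbitrary on $\xi_d$ and $u$. Then
$$\nu(t^\gamma)=\nu(p\circ\Psi)=\min_{\alpha\in\mathcal A}\nu(t^{E\alpha}).$$
So $t^{E\alpha-\gamma}$ has non-negative weight for all these choices. This forces it to be a monomial in $z$ alone, with non-negative exponents. Consequently
$$\frac{\kappa^\alpha}{|p(\kappa)|}=\frac{t^{E\alpha-\gamma}\,h(z)^\alpha}{|H_0(z)|}$$
is bounded on $T_\mF$. The finitely many sets $\Psi(T_\mF)$ cover $\R_+^n$ by Proposition~\ref{unique}. Hence $|p|\geq\varepsilon\sum_{\alpha\in\mathcal A}\kappa^\alpha$ on $\R^n_+$ for some $\varepsilon>0$.

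It follows that $p$ has constant sign on $\R_+^n$. By Lemma~\ref{polya}, $p$ or $-p$ is a quotient of S-positive polynomials. So each entry of $\varphi$ is S-positive up to sign, and the sign is $+$ because $\varphi$ is generically positive. Thus $\varphi$ is defined and positive on all of $\R_+^n$, and it solves \eqref{vertical} there.
\end{proof}

{\bf Solutions with a prescribed support.} We return to the set $\mU$. Let $\mV\subseteq\mU$, and delete those coordinates of $\R^n$ whose monomial in $u^{M_\mU}$ involves a species outside $\mV$. Let $L_\mV^0$ consist of the vectors of $L_\mU$ that vanish on the deleted coordinates, viewed as vectors in the remaining ones. Let $M_\mV^0$ be the submatrix of $M_\mU$ with rows $\mV$ and the remaining columns. The pair $(L_\mV^0,M_\mV^0)$ describes the solutions that vanish outside $\mV$. For $\mV=\mU$ it is $(L_\mU,M_\mU)$.

\begin{corollary}\label{support}
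Let $\varphi$ be a rational solution of \eqref{elim} that vanishes outside $\mV$ and is positive on $\mV$ for generic positive parameters. If $\mV\neq\mU$, assume also that it is generically isolated among the solutions vanishing outside $\mV$. Then $(L^0_\mV,M^0_\mV)$ is square and satisfies the flag condition.

Conversely, if this pair is square and satisfies the flag condition, then for all positive $(v,w)$ there is exactly one non-negative solution with support $\mV$, and its non-zero entries are S-positive functions of $(v,w)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{rescale}, and give generic positive values to the parameters of the deleted coordinates. We obtain a rational, generically positive solution of the system \eqref{vertical} for $(L^0_\mV,M^0_\mV)$. Suppose that $\mV\neq\mU$, and define $\Psi$ and $\rho$ as before. Since $\Psi\circ\rho=\mathrm{id}$, the map $\Psi$ is a submersion at $\rho(\kappa)$ for generic positive $\kappa$. The nearby real solutions therefore form a manifold of dimension $\dim L^0_\mV+|\mV|-n'$, where $n'$ is the number of remaining coordinates. This dimension is zero by assumption, so the pair is square. For $\mV=\mU$ we know this already. Now apply Proposition~\ref{necessary}. The converse follows from Propositions~\ref{unique} and~\ref{spositive} by setting $\lambda=(1,\dots,1)$.
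\end{proof}

\section{Linear sets and the species graph}

We call $\mU$ \emph{linear} if, for each $r\in\mR_\mU$, the vector $\bar y_r$ is zero or a unit vector. Then \eqref{elim} is linear in $u$. The non-interacting sets of \cite{FW} and the reactant-noninteracting sets of \cite{SWF} are linear.

Add a formal species $*$ to both sides of each $r\in\mR_\mU$ with $\bar y_r=0$. Every reaction then has a single \emph{source} $j(r)\in\mU\cup\{*\}$ and a product vector $p_r\in\N_0^{\mU\cup\{*\}}$. The \emph{species graph} has node set $\mU\cup\{*\}$, and an edge $j\to i$, $i\neq j$, if $(p_r)_i>0$ for some reaction with source $j$. By a \emph{component} we mean a strongly connected component.

\begin{definition}
Let $C$ be a component. For each reaction with source in $C$, put $n_C(r)=\sum_{i\in C}(p_r)_i$. We say that $C$ is
\begin{enumerate}[(i)]
\item \emph{conserving} if $n_C(r)=1$ for all these reactions (or there are none),
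\item \emph{branching} if $n_C(r)\geq2$ for at least one of them,
\item \emph{leaky} otherwise.
\end{enumerate}
\end{definition}

Note that $\{*\}$ is a conserving component. Put
$$A=\sum_rv_r(p_r-e_{j(r)})\,e_{j(r)}^T,$$
and let $A_C$ be the diagonal block of a component $C$. The matrix $A$ is block triangular and has non-negative off-diagonal entries.

Let $\alpha(C)$ be the largest real part of an eigenvalue of $A_C$. We use the following parts of the Perron--Frobenius theorem \cite{BP}. The number $\alpha(C)$ is a simple eigenvalue with positive left and right eigenvectors, and $(\varepsilon I-A_C)^{-1}$ has positive entries for $\varepsilon>\alpha(C)$. If $h$ is positive and $A_Ch\leq0$, then $\alpha(C)\leq0$, with equality exactly when $A_Ch=0$. The same holds with both inequalities reversed, and for the transpose.

\begin{lemma}\label{types}
For all positive $v$, we have $\alpha(C)=0$ if $C$ is conserving and $\alpha(C)<0$ if $C$ is leaky. If $C$ is branching, then $\alpha(C)>0$ on a non-empty open set of positive $v$.
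\end{lemma}
\begin{proof}
The first two claims follow from the column sums of $A_C$. Let $n_C(r)\geq2$ and $j=j(r)$. For each other $i\in C$, choose a reaction with source $i$ whose product contains a node of $C$ that is closer to $j$. Set $v=1$ on these reactions and on $r$, and $v=0$ on all others. Let $C'\subseteq C$ be the set of nodes that can be reached from $j$ with the chosen reactions. The block on $C'$ is irreducible. Its column sums are non-negative, and one is positive. So it has a positive eigenvalue, which is also an eigenvalue of $A_C$. The claim follows by continuity.
\end{proof}

Let $q=m-\dim\Gamma_\mU$ be the number of independent conservation laws supported in $\mU$. Consider the conditions:
\begin{enumerate}[(L1)]
\item If two distinct components are joined by a directed path and one of them is conserving, then the other is leaky.
\item There are exactly $q+1$ conserving components.
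\item For each branching component $C$, one can choose one reaction with source $j$ for each $j\in C$, such that the restrictions to $C$ of the vectors $p_r-e_{j(r)}$ are linearly independent.
\end{enumerate}
By multilinearity, (L3) says that $\det A_C$ is a non-zero polynomial in $v$. It is a matroid intersection problem \cite{Lawler}, so all three conditions can be checked in polynomial time.

\begin{theorem}\label{linear}
Let $\mU$ be a linear set.
\begin{enumerate}[(i)]
\item For generic positive parameters, \eqref{elim} has a unique solution and this solution is non-negative, if and only if {\rm(L1)--(L3)} hold. In that case the solution is unique whenever $\det A_C\neq0$ for all branching $C$. Its entries are S-positive for the species that can be reached from a conserving component, and zero for the others.
\item $\mU$ is eliminable if and only if the components with no incoming edge are conserving and all other components are leaky.
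\end{enumerate}
\end{theorem}
\begin{proof}
View $\Gamma_\mU$ as a subspace of $\R^{\mU\cup\{*\}}$, of codimension $q+1$. It contains the image of $A$. With $\hat u=(u,1)$ and $\hat w=(w,1)$, system \eqref{elim} reads $A\hat u=0$, $\hat u-\hat w\in\Gamma_\mU$. It has a unique solution exactly when $A$ is invertible on $\Gamma_\mU$. Equivalently, the eigenvalue $0$ of $A$ has algebraic multiplicity exactly $q+1$; the multiplicity is always at least $q+1$. Call such a positive $v$ \emph{regular}. For regular $v$, the solution is $\Pi\hat w$, where $\Pi$ is the projection onto $\ker A$ along $\Gamma_\mU=\operatorname{im}A$. The matrix $\Pi$ is a polynomial in $A$, and $\Pi=\lim_{\varepsilon\to0^+}\varepsilon(\varepsilon I-A)^{-1}$.

(i) Assume generic uniqueness and non-negativity. Then regular $v$ are dense, and $\Pi$ has non-negative entries for all of them, by continuity and scaling of $\hat w$. Fix a regular $v$. Let $W$ and $W'$ be the supports of the non-negative vectors $h=\Pi\mathbf 1$ and $h'=\Pi^T\mathbf 1$. Since $Ah=0$, the set $W$ is closed under successors in the graph. For a component $C\subseteq W$ we have $A_Ch_C\leq0$. Hence $\alpha(C)\leq0$, and the inequality is strict if $C$ has an incoming edge from $W\setminus C$. In the same way, $W'$ is closed under predecessors, and $\alpha(C)<0$ if $C\subseteq W'$ has an edge to $W'\setminus C$.

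If $A_C$ is singular, the corresponding diagonal block of $\Pi$ has the eigenvalue $1$. Then $C\subseteq W\cap W'$ and $\alpha(C)=0$. This applies to every conserving component. So any other component joined to a conserving one by a directed path has $\alpha<0$ for all regular $v$. By Lemma~\ref{types} it is leaky, which is (L1). Similarly, a component with $\det A_C\equiv0$ has $\alpha=0$ for all regular $v$, so it is conserving. This gives (L3). For generic $v$, the multiplicity of the eigenvalue $0$ is now the number of conserving components, which gives (L2).

Conversely, assume (L1)--(L3), and let $v$ be positive with $\det A_C\ne0$ for all branching $C$. By Lemma~\ref{types} and (L2), $v$ is regular. Put $R_C=(\varepsilon I-A_C)^{-1}$. Each block of $(\varepsilon I-A)^{-1}$ is a sum of products
$$R_{C_l}A_{C_lC_{l-1}}R_{C_{l-1}}\cdots A_{C_1C_0}R_{C_0},$$
taken over the paths $C_0\to\dots\to C_l$ of distinct components with given ends. Multiply by $\varepsilon$ and let $\varepsilon\to0^+$. A path with no conserving component contributes zero. By (L1), any other path has one conserving component $K$, and its remaining components $C$ are leaky. Then $\varepsilon R_K$ and the $R_C$ tend to matrices with positive entries, and so does the product. Hence $\Pi$ is non-negative, and its $i$-th row is non-zero exactly when $i$ can be reached from a conserving component. The solution is rational by Cramer's rule, so S-positivity follows from Corollary~\ref{support}.

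(ii) If $\mU$ is eliminable, then by Corollary~\ref{support} there is exactly one positive solution for all parameters. The system is linear, so this is its only solution. By (i), (L1) holds and every component can be reached from a conserving one. This gives the stated condition.

Conversely, that condition implies (L1) and (L3). The indicator vectors of the conserving components are orthogonal to $\Gamma_\mU$, so there are at most $q+1$ such components. Their number is the multiplicity of the eigenvalue $0$, which is at least $q+1$. So (L2) holds, and (i) gives a positive rational solution.
\end{proof}

In the main example, the set $\{S_1,S_2\}$ gives two leaky components, both reached from $*$. The set $\{S_3,S_4\}$ is a single component, which is branching because of $r_4$. This explains the first two computations in the introduction.

\section{Steady state equations}

Let $\varphi$ be a solution of \eqref{elim} whose entries are zero or S-positive. Fix positive rate constants and $c^0\in\R_+^s$, and put $c(x)=\big(\varphi(v(x),\bar c^{\,0}),x\big)$. For $j>m$, let $\Phi_j(x)$ be obtained by substituting $c(x)$ in the equation for $\dot c_j$ and clearing the S-positive denominators. The \emph{reduced system} in the core variables is
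\begin{equation}\label{reduced}
\Phi_j(x)=0\quad(j=m+1,\dots,s),\qquad\omega\cdot c(x)=\omega\cdot c^0\quad(\omega\in\Gamma^\perp).
\end{equation}
The conservation laws supported in $\mU$ hold automatically and can be omitted.

\begin{theorem}\label{main}
Consider any CRN with mass action kinetics and any non-empty set of species $\mU$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\mU$ is eliminable.
\item For all positive $(v,w)$, the elimination system has exactly one positive solution $\varphi(v,w)$, and the entries of $\varphi$ are S-positive rational functions.
\item The pair $(L_\mU,M_\mU)$ satisfies the flag condition.
\end{enumerate}
If they hold, then for all positive rate constants and all $c^0\in\R_+^s$, the map $x\mapsto c(x)$ is a bijection from the positive solutions of \eqref{reduced} onto the positive steady states in the stoichiometric class of $c^0$.
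\end{theorem}
\begin{proof}
Corollary~\ref{support} with $\mV=\mU$ gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear.

Let $(u,x)$ be a positive steady state in the class of $c^0$. Then $u$ solves \eqref{elim} for the parameters $(v(x),\bar c^{\,0})$. By uniqueness $(u,x)=c(x)$, so $x$ solves \eqref{reduced}. Conversely, let $x$ be a positive solution of \eqref{reduced}. Then $c(x)$ is positive, and it satisfies the first $m$ steady state equations by the definition of $\varphi$. The denominators that were cleared are positive at $x$, so it satisfies the others too. Finally, the conservation laws give $c(x)-c^0\in\Gamma$.
\end{proof}

The same argument, with Corollary~\ref{support} and Theorem~\ref{linear}, covers steady states on the boundary.

\begin{corollary}\label{boundary}
Let $\mV\subseteq\mU$ be such that $(L^0_\mV,M^0_\mV)$ is square and satisfies the flag condition, and let $\varphi$ be the solution with support $\mV$. Then the positive solutions of \eqref{reduced} correspond bijectively to the non-negative steady states $(u,x)$ in the class of $c^0$ with $x$ positive and $u$ of support $\mV$.

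If $\mU$ is linear, satisfies {\rm(L1)} and {\rm(L2)}, and has no branching component, then the reduced system for the solution in Theorem~\ref{linear}(i) describes all non-negative steady states in the class with $x$ positive.
\end{corollary}

The second part includes the sets of \cite[Theorem 9.1]{FW}. A non-interacting set has no branching component. The spanning trees required there ensure that the conserving components are $\{*\}$ and one terminal component for each connected cut, and each such cut carries one conservation law.

In the main example, the flag condition holds for $\mU=\mS$. So \eqref{intro} gives the only positive steady state, for every choice of rate constants. All four variables are eliminated, whereas a linear set in this network has at most two species.

\emph{Remark. } By Lemmas~\ref{faces} and~\ref{sign}, the flag condition holds exactly when $L$ contains a positive vector and $|D|$ equals $1$ on the positive flags and $0$ on the others. Hence, if a set is not eliminable, this is certified by one linear program or by one flag. Whether eliminability of a non-linear set can be decided in polynomial time remains open.

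\end{document}
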